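\documentclass[a4paper,USenglish,numberwithinsect]{lipics-v2019}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}

\nolinenumbers
\hideLIPIcs

\title{Sandpiles on the Line: Prediction in Logarithmic Depth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
Formenti and Perrot (2019) conjectured that every one-dimensional sandpile model can be predicted in $\NC$, whatever its neighborhood and its distribution of grains.
We prove the conjecture in an optimal form.
For every such model, the final configuration and the number of topplings of each site are computable in uniform $\NC^1$, and for one explicit model the prediction problem is $\NC^1$-complete.
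The upper bound also holds on ladders and strips of any fixed width.

We also determine the complexity of the classical model, in which a site passes one grain to each of its two neighbors.
Miltersen (2007) showed that its prediction problem is in $\mathsf{LOGDCFL}$ and is $\TC^0$-hard.
We prove that it is $\TC^0$-complete, and that $\TC^0$-hardness holds for all one-dimensional models.
\end{abstract}

\section{Introduction}

The sandpile of Bak, Tang, and Wiesenfeld~\cite{BTW} is a basic example of a local rule with complicated global behavior.
Every site of a lattice holds some grains, and a site that holds too many of them \emph{topples}, passing grains to its neighbors.
The final configuration does not depend on the order of topplings~\cite{Dhar}.
A natural question is whether it can be found without simulating the process step by step.

Moore and Nilsson~\cite{MN} showed that the answer depends on the dimension.
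Prediction is $\mathsf{P}$-complete in dimension three and above, while in dimension one it is in $\NC^3$.
Miltersen~\cite{Miltersen} improved the latter bound to $\mathsf{LOGDCFL}$, and proved that the problem is $\TC^0$-hard.\footnote{%
The survey~\cite[Section~4]{FP} lists $\NC^1$ as the upper bound for this model, whereas~\cite{Miltersen} states $\mathsf{LOGDCFL}$.
Theorem~\ref{thm:classical} improves on both.}
Sequentially, linear time is enough~\cite{Chang}.

These results concern the nearest-neighbor rule.
Formenti and Perrot~\cite{FP} consider general models, in which a toppling distributes grains over an arbitrary finite neighborhood.
For all of these models prediction is in $\mathsf{P}$, and from dimension three on it is $\mathsf{P}$-complete.
They conjecture that in dimension one it is always in $\NC$~\cite[Conjecture~2]{FP}.
The method of Moore and Nilsson does not apply here.
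It uses the fact that a toppled interval ends up with at most one empty site, whose position can be read off from the center of mass; for other neighborhoods the final pattern is not of this form.
The conjecture was confirmed for the \emph{avalanche problem}, where one grain is added at the first site of a stable configuration.
This problem is in $\NC^1$ for Kadanoff models~\cite{FPR}, and in fact for all one-dimensional models~\cite[Theorem~4]{FP}.
In such an avalanche, however, every site topples at most once, while on a general input of length $n$ a site may topple $\Omega(n^2)$ times.
To our knowledge, the best bound for general inputs and general models was polynomial time.

Our main contribution is a proof of the conjecture, with $\NC^1$ in place of $\NC$ (Theorem~\ref{thm:main}).
We compute the \emph{odometer}, which gives the number of topplings of every site.
To this end we introduce \emph{patches}: locally minimal ways of stabilizing an interval.
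Every patch gives a lower bound on the odometer, and the best of these bounds is correct up to an additive constant.
Patches contain unbounded numbers, but their first or second differences are bounded, so a nondeterministic finite automaton can guess them.
A maximum principle shows that this automaton has only polynomially many accepting runs on every word.
This allows us to list all patches in $\NC^1$.
The remaining constant error is then removed by a computation of constant width.
The same method works on strips (Theorem~\ref{thm:strips}).

Our second contribution is to find the two ends of the range of possible complexities.
The nearest-neighbor model is in $\TC^0$ (Theorem~\ref{thm:classical}), which matches Miltersen's lower bound.
Every model is $\TC^0$-hard (Theorem~\ref{thm:tc-hard}), and the model with neighborhood $\{\pm1,\pm12,\pm48\}$ is $\NC^1$-complete (Theorem~\ref{thm:nc-hard}).

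Several ingredients come from earlier work.
We rely on the least action principle of Fey, Levine, and Peres~\cite{FLP}.
The minimality condition in the definition of a patch is a form of Dhar's condition on forbidden subconfigurations~\cite{Dhar}.
J\'arai and Lyons~\cite{JL} showed that on ladders this condition has a finite-state description.
Summable inverses of Laurent polynomials were applied to sandpiles by Schmidt and Verbitskiy~\cite{SV}.
Friedrich and Levine~\cite{FL} compute odometers of growth models, sequentially, by correcting an approximation.
Finally, the structure of polynomially ambiguous automata is classical~\cite{WS}.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:patches} shows that patches approximate the odometer, and Section~\ref{sec:automata} derives the main theorem.
Section~\ref{sec:classical} treats the nearest-neighbor model, and Section~\ref{sec:lower} contains the lower bounds.

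\section{Preliminaries}\label{sec:prelim}

All intervals are intervals of integers, and $\one_A$ is the indicator function of a set $A$.

\subparagraph{Sandpile Models.}

We follow Formenti and Perrot~\cite{FP}.
A one-dimensional \emph{sandpile model} is a function $\mu\colon\Z\to\N$ with finite support $\Nb$, called the \emph{neighborhood}, such that $0\notin\Nb$ and every integer is a sum of elements of $\Nb$ (with repetitions).
In particular, $\Nb$ has both a positive and a negative element.
The \emph{threshold} is $\theta=\sum_j\mu(j)$, and the \emph{radius} is $r=\max_{j\in\Nb}|j|$.
The model is fixed, and by a \emph{constant} we mean a number that depends only on the model.
The \emph{nearest-neighbor model} is $\mu=\one_{\{-1,1\}}$.

A \emph{configuration} is a finitely supported function $\sigma\colon\Z\to\N$, giving the number of grains at every site.
It is \emph{stable} if $\sigma\le\theta-1$.
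A site $x$ with at least $\theta$ grains may \emph{topple}: it loses $\theta$ grains, and every site $x+j$ gains $\mu(j)$ grains.
A sequence of such moves is a \emph{legal sequence}.
After every site $x$ has toppled $v(x)$ times, the configuration is $\sigma+\Delta v$, where
\[
	\Delta v(x)=\sum_{j\in\Nb}\mu(j)\bigl(v(x-j)-v(x)\bigr)\,.
\]
The operator $\Delta$ vanishes on constant functions, and
\begin{equation}\label{eq:mono}
	\text{if $v\le w$ on $[x-r,x+r]$ and $v(x)=w(x)$, then $\Delta v(x)\le\Delta w(x)$.}
\end{equation}

As in~\cite{FP}, an \emph{input} of length $n$ is a configuration that vanishes outside $[1,n]$ and has values in $H=\{0,\dots,2\theta-1\}$.
A function $v\colon\Z\to\N$, not necessarily finitely supported, is \emph{stabilizing} for $\sigma$ if $\sigma+\Delta v\le\theta-1$ everywhere.
The next lemma is standard; its last sentence is the least action principle~\cite{FLP}.

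\begin{lemma}\label{lem:action}
	There is a constant $\alpha\ge1$ such that, for every input $\sigma$ of length $n$ and for $N=\alpha n$, no grain ever leaves $[-N,N]$, and every legal sequence is finite.
	In all maximal legal sequences, a site $x$ topples the same number $u(x)$ of times.
	The function $u$ is the pointwise least stabilizing function for $\sigma$.
\end{lemma}

\begin{proof}
	Cut $\Z$ into blocks of $2r$ sites.
	A toppling sends grains in both directions, to distance at most $r$, so at least one of them stays in the same block.
	Thus a block that contains a grain never becomes empty.
	No grain jumps over a block, and there are fewer than $2\theta n$ grains; this gives $\alpha$.
	In an infinite legal sequence some site $x$ would therefore topple infinitely often.
	Then so would $x+j,x+2j,\dots$ for $j\in\Nb$, which is impossible.

	Let $v$ be stabilizing.
	Suppose that the toppling counts $w$ of some legal sequence satisfy $w\le v$.
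	If $w(x)=v(x)$, then by~\eqref{eq:mono} the site $x$ holds at most $\sigma(x)+\Delta v(x)\le\theta-1$ grains, so it cannot topple next.
	By induction, $w\le v$ for all legal sequences.
	The counts of a maximal legal sequence are themselves stabilizing, so they form the least stabilizing function.
\end{proof}

We call $u$ the \emph{odometer}, and $\sigma+\Delta u$ the \emph{final configuration}.
The \emph{prediction problem} asks, given an input $\sigma$ and a site $x$, whether $u(x)>0$.
The \emph{avalanche problem} is its restriction to inputs that consist of a stable configuration and one additional grain at site~$1$.

\subparagraph{Circuit Classes.}

The class $\NC^1$ is defined by circuits of polynomial size, bounded fan-in, and logarithmic depth.
The classes $\AC^0$ and $\TC^0$ are defined by circuits of polynomial size, unbounded fan-in, and constant depth, respectively without and with majority gates.
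All circuits are $\mathsf{DLOGTIME}$-uniform~\cite{BIS}, and we use the same names for classes of functions.
We have $\AC^0\subsetneq\TC^0\subseteq\NC^1\subseteq\mathsf{L}\subseteq\mathsf{LOGDCFL}\subseteq\NC^2$.
Both $\TC^0$ and $\NC^1$ are closed under composition, and under performing polynomially many computations in parallel.
We use the following facts.
\begin{itemize}
\item	Sums, maxima, and minima of lists of binary integers, as well as multiplication and division with remainder, are in $\TC^0$~\cite{HAB}.
\item	For fixed $m$, the product of a list of Boolean $m\times m$ matrices is in $\NC^1$~\cite{BIS}.
	Hence so is reachability in layered directed graphs of constant width.
\item	Deciding whether more than half of the given bits are ones is complete for $\TC^0$ under $\AC^0$ Turing reductions, and is not in $\AC^0$~\cite{FSS}.
\item	Deciding whether the product of a list of permutations of $\{0,\dots,4\}$ fixes $0$ is complete for $\NC^1$ under $\AC^0$ many-one reductions~\cite{Barrington,BIS}.
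\end{itemize}

\section{Patches and Approximate Odometers}\label{sec:patches}

We begin with two regularity properties of the odometer.
Define operators $S$ and $D$ by $Sv(x)=v(x-1)$ and $D=1-S$.
Then $\Delta=P(S)$ for the Laurent polynomial
\[
	P(z)=\sum_{j\in\Nb}\mu(j)(z^j-1)\,.
\]
If $|z|=1$ and $P(z)=0$, then taking real parts we get $z^j=1$ for all $j\in\Nb$, and hence $z=1$.
If $P'(1)=\sum_j j\mu(j)$ is zero, then $P''(1)=\sum_j j^2\mu(j)$ is positive.
It follows that
\[
	P(z)=Q(z)(1-z)^k\,,\qquad\text{that is,}\qquad\Delta=Q(S)D^k\,,
\]
where $k\in\{1,2\}$ and $Q$ has no zeros on the unit circle.
The Laurent polynomial $Q$ has integer coefficients, and its exponents lie in $[-r,r]$.
We keep $k$ and $Q$ fixed from now on.

\begin{lemma}\label{lem:regular}
	There is an integer constant $C$ such that the odometer $u$ of every input satisfies:
	\begin{enumerate}
	\item	$|D^ku(x)|\le C$ for all $x$;
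	\item	if $u(x)=0$ and $|y-x|\le r$, then $u(y)\le C$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The function $1/Q$ is holomorphic on an annulus around the unit circle.
	It therefore has a Laurent expansion $\sum_j\gamma_jz^j$ there, with $\sum_j|\gamma_j|<\infty$.
	Because $u$ is finitely supported, the identity $\Delta u=Q(S)D^ku$ gives $D^ku=\sum_j\gamma_jS^j\Delta u$.
	The function $\Delta u$ is the difference between the final and the initial configuration, so $|\Delta u|\le2\theta$.
	Thus $|D^ku|\le2\theta\sum_j|\gamma_j|$, which proves Point~1.

	For Point~2, observe that $\Delta u\le\theta-1$ and $u\ge0$ imply
	\[
		u(x'-j)\le\theta\,(u(x')+1)\qquad\text{for all $x'\in\Z$ and $j\in\Nb$.}
	\]
	Every integer in $[-r,r]$ is a sum of a bounded number of elements of $\Nb$.
	We can thus get from $x$ to $y$ by applying this inequality a bounded number of times.
\end{proof}

For a nonempty interval $I=[a,b]$, let $I^+=[a-r,b+r]$ and $\partial I=I^+\setminus I$.
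If $v\colon I^+\to\Z$, then $\Delta v$ is defined on $I$.
The \emph{code} of $v$ is the function $e\colon I^+\to\Z$ obtained by extending $v$ by zeros, applying $D^k$, and restricting the result to $I^+$.
Every function $e\colon I^+\to\Z$ is the code of exactly one function, namely of
\begin{equation}\label{eq:decode}
	v(x)=\sum_{y=a-r}^{x}(x-y+1)^{k-1}\,e(y)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:local}
	\Delta v(x)=(Q(S)e)(x)\qquad\text{for $x\in I$,}
\end{equation}
and the right side depends only on the values of $e$ on $[x-r,x+r]$.

\begin{definition}\label{def:patch}
	Let $\sigma\colon I^+\to H$.
	A \emph{patch} for $\sigma$ over $I$ is a function $v\colon I^+\to\Z$ such that
	\begin{description}
	\item[(P1)]	$\sigma+\Delta v\le\theta-1$ on $I$;
	\item[(P2)]	every nonempty set $A\subseteq I$ contains a site $x$ with $\sigma(x)+\Delta(v-\one_A)(x)\ge\theta$;
	\item[(P3)]	the code of $v$ has values in $E=[-2C,2C]$.
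	\end{description}
\end{definition}

Thus a patch stabilizes $I$, and it stops doing so if we undo one toppling at every site of a nonempty subset of $I$.
We do not require that $v\ge0$.
This is essential, because a finite automaton reading the code cannot keep track of the sign of $v$.

Given an input $\sigma$, we define its \emph{approximate odometer} by
\begin{equation}\label{eq:ell}
	\ell(x)=\max\Bigl(\{0\}\cup\bigl\{v(x)-\max_{\partial I}v \bigm| x\in I\subseteq[-N,N],\ \text{$v$ is a patch for $\sigma$ over $I$}\bigr\}\Bigr)\,.
\end{equation}

\begin{theorem}\label{thm:patches}
	Patches have the following properties.
	\begin{enumerate}
	\item	If $|I^+|=L$, then every $\sigma\colon I^+\to H$ has at most $(4CL^2+1)^{2r}$ patches over $I$.
	\item	For every input, $\ell\le u\le\ell+C$.
	\end{enumerate}
\end{theorem}

Both points follow from a maximum principle.

\begin{lemma}\label{lem:max}
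	Let $v,w\colon I^+\to\Z$, where $v$ satisfies (P2) and $w$ satisfies (P1), for the same $\sigma$.
	Then the maximum of $v-w$ is attained at some site of $\partial I$.
\end{lemma}

\begin{proof}
	Let $m$ be the maximum, and let $A$ be the set of sites where it is attained.
	Suppose that $A\subseteq I$.
	Because all values are integers, $v-\one_A\le w+m-1$ on $I^+$, with equality on $A$.
	By~\eqref{eq:mono}, every $x\in A$ satisfies
	\[
		\sigma(x)+\Delta(v-\one_A)(x)\le\sigma(x)+\Delta w(x)\le\theta-1\,,
	\]
	which contradicts (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patches}]
	Applying Lemma~\ref{lem:max} in both directions, we see that two patches that agree on $\partial I$ are equal.
	The set $\partial I$ has $2r$ sites, and $|v|\le2CL^2$ by~\eqref{eq:decode} and (P3).
	This proves Point~1.

	Next, let $v$ be a patch over $I$, and let $x\in I$.
	The odometer satisfies (P1) and is nonnegative, so Lemma~\ref{lem:max} gives
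	\[
		v(x)-u(x)\le\max_{\partial I}(v-u)\le\max_{\partial I}v\,.
	\]
	Hence $\ell\le u$.

	It remains to show that $u(x)\le\ell(x)+C$.
	This is clear if $u(x)=0$.
	Otherwise, let $I=[a,b]$ be the maximal interval containing $x$ on which $u$ is positive.
	Then $I\subseteq[-N,N]$ and $u(a-1)=u(b+1)=0$.
	By Point~2 of Lemma~\ref{lem:regular}, we have $u\le C$ on $\partial I\cup\{a\}$.
	It is therefore enough to check that the restriction of $u$ to $I^+$ is a patch.
	\begin{itemize}
	\item	Condition (P1) holds because $u$ is stabilizing.
	\item	Suppose that (P2) fails for a set $A$.
		Then $\sigma+\Delta(u-\one_A)\le\theta-1$ on $A$.
		The same inequality holds outside $A$, because $\Delta\one_A\ge0$ there.
		Moreover, $u-\one_A\ge0$, because $A\subseteq I$.
		Thus $u-\one_A$ is stabilizing, contrary to Lemma~\ref{lem:action}.
	\item	The first entry of the code is $u(a-r)$.
		If $k=2$, the second entry is $u(a-r+1)-2u(a-r)$.
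		Both belong to $E$, because $a-r$ and $a-r+1$ lie in $\partial I\cup\{a\}$.
		All other entries are values of $D^ku$, so (P3) follows from Point~1 of Lemma~\ref{lem:regular}.\qedhere
	\end{itemize}
\end{proof}

\section{Patch Automata}\label{sec:automata}

We are now ready for the main result, which implies Conjecture~2 of~\cite{FP}.

\begin{theorem}\label{thm:main}
	For every one-dimensional sandpile model, the odometer and the final configuration of a given input are computable in $\NC^1$.
	In particular, the prediction problem is in $\NC^1$.
\end{theorem}

We write a word over $H\times E$ as a pair $(s,e)$ of words of equal length.
For a language $K\subseteq(H\times E)^*$ and a word $s\in H^*$, let $K(s)=\{e\mid(s,e)\in K\}$.
We need the following lemma, whose proof comes after the proof of the theorem.

\begin{lemma}\label{lem:list}
	Let $K\subseteq(H\times E)^*$ be a regular language.
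	Suppose that, for all $s\in H^*$, the size of $K(s)$ is bounded by a fixed polynomial in $|s|$.
	Then, given $s$, one can compute in $\NC^1$ a list of all elements of $K(s)$, possibly with repetitions and with blank entries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We first compute $\ell$, and then we correct it.

	Identify the positions of a word of length $L\ge2r+1$ with the sites of $I^+$, where $I=[r+1,L-r]$.
	Let $K$ consist of the words $(s,e)$ of such lengths for which $e$ is the code of a patch for $s$ over $I$.
	We claim that $K$ is regular.
	Condition (P3) is ensured by the alphabet.
	By~\eqref{eq:local}, condition (P1) says that all factors of length $2r+1$ belong to a fixed finite set.
	To describe a failure of (P2), we add to the word a third track, containing $\one_A$.
	This track has to contain a one, and has to begin and end with $r$ zeros.
	Furthermore, $s(x)+(Q(S)e)(x)-\Delta\one_A(x)\le\theta-1$ has to hold at every position $x$ carrying a one, which is again a condition on factors of length $2r+1$.
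	The claim follows, because regular languages are closed under projection and Boolean operations.

	By Point~1 of Theorem~\ref{thm:patches}, the language $K$ satisfies the assumption of Lemma~\ref{lem:list}.
	The definition of a patch is invariant under translations.
	We can thus apply the lemma to the restriction of $\sigma$ to $I^+$, in parallel for all intervals $I\subseteq[-N,N]$, and obtain the codes of all patches over these intervals.
	Formulas~\eqref{eq:decode} and~\eqref{eq:ell} then give $\ell$ by a $\TC^0$ computation.

	Call a function $c\colon\Z\to[0,C]$ a \emph{correction} if it vanishes outside $[-N,N]$ and satisfies
	\begin{equation}\label{eq:correction}
		\Delta c(x)\le\theta-1-\sigma(x)-\Delta\ell(x)
	\end{equation}
	for all $x$.
	For every correction $c$ the function $\ell+c$ is stabilizing, so $u\le\ell+c$ by Lemma~\ref{lem:action}.
	On the other hand, $u-\ell$ is a correction by Point~2 of Theorem~\ref{thm:patches}.
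	Therefore
	\[
		u(x)=\ell(x)+\min\{c(x)\mid\text{$c$ is a correction}\}\,.
	\]
	Inequality~\eqref{eq:correction} holds automatically when $|x|>N+r$.
	We build a directed graph with one layer for each of the remaining sites $x$.
	The nodes of layer $x$ are the functions $[x-r,x+r]\to[0,C]$ that vanish outside $[-N,N]$ and satisfy~\eqref{eq:correction} at $x$.
	There is an edge from a node of layer $x$ to a node of layer $x+1$ if the two functions agree on their common domain.
	The graph has constant width, and it is computable from $\sigma$ and $\ell$ in $\TC^0$.
	Paths from its first layer to its last layer correspond exactly to corrections.
	In $\NC^1$ we can decide which nodes lie on such a path, and this gives the above minimum for every $x$.
	Finally, we compute $\sigma+\Delta u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
	We may assume that $K$ is nonempty.
	Take a deterministic automaton for $K$, and remove all states that lie on no accepting run.
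	Let $m$ be the number of remaining states.
	We think of the automaton as reading $s$ and guessing $e$.

	We start with a standard observation (cf.~\cite{WS}):
	\begin{itemize}
	\item[($*$)]	if states $p,q$ belong to the same strongly connected component, then for every $s$ there is at most one $e$ such that $(s,e)$ leads from $p$ to $q$.
	\end{itemize}
	Indeed, suppose that there are two.
	Choose words leading from the initial state to $p$, from $q$ to $p$, and from $p$ to a final state, and let $s_0,s_1,s_2$ be their first components.
	Then $K(s_0(ss_1)^is_2)$ has at least $2^i$ elements for every $i$, contrary to the assumption.

	Let now $s=s(1)\dots s(L)$.
	An \emph{outline} consists of positions $1\le t_1<\dots<t_h\le L$, where $0\le h<m$, of transitions $\delta_1,\dots,\delta_h$, and of a final state.
	Put $t_0=0$ and $t_{h+1}=L+1$.
	Let $p_0$ be the initial state, and let $q_h$ be the chosen final state.
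	For $1\le i\le h$, let $q_{i-1}$ and $p_i$ be the source and the target of $\delta_i$.
	We require that $p_i$ and $q_i$ belong to the same strongly connected component, for all $0\le i\le h$.
	A run \emph{follows} the outline if it starts in $p_0$, ends in $q_h$, and uses $\delta_i$ at position $t_i$ for every $i$.
	Every accepting run follows some outline, because it changes its component fewer than $m$ times.
	There are $O(L^m)$ outlines, and we process them in parallel.

	For $0\le t\le t'\le L$, define a Boolean matrix $M_{t,t'}$ by putting $M_{t,t'}(p,q)=1$ if some word with first component $s(t+1)\dots s(t')$ leads from $p$ to $q$.
	This is a product of $m\times m$ matrices determined by single letters of $s$, so it is computable in $\NC^1$.
	An outline is followed by a run on some word $(s,e)$ if and only if the letter of $\delta_i$ has first component $s(t_i)$ for $1\le i\le h$, and $M_{t_i,t_{i+1}-1}(p_i,q_i)=1$ for $0\le i\le h$.
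	If this test fails, we output a blank entry.

	Otherwise, the word $e$ is unique by ($*$), and we compute its letters independently.
	The letter $e(t_i)$ is given by $\delta_i$.
	For $t_i<t<t_{i+1}$, the letter $e(t)$ is the unique $c\in E$ such that some transition labeled by $(s(t),c)$ goes from a state $p$ to a state $q$ with
	\[
		M_{t_i,t-1}(p_i,p)=M_{t,t_{i+1}-1}(q,q_i)=1\,.
	\]
	The words obtained from all outlines are exactly the elements of $K(s)$.
\end{proof}

Patches are needed only to reach logarithmic depth.
If we take $\ell=0$ and allow corrections with values of order $n^2$, the layered graph has polynomial width, and it already places the prediction problem in $\mathsf{NL}\subseteq\NC^2$.

The proof extends to strips.
Let $G$ be a fixed finite connected graph with vertex set $V$.
The \emph{strip} $\Z\times G$ has sites $\Z\times V$.
A site $(x,g)$ is adjacent to $(x\pm1,g)$, and to $(x,g')$ for all neighbors $g'$ of $g$.
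The threshold of a site is its degree, and a toppling sends one grain to every adjacent site.
An input occupies the columns $1,\dots,n$, and every site holds fewer grains than twice its degree.
When $G$ is a path, this is a strip of the square grid.

\begin{theorem}\label{thm:strips}
	On every fixed strip $\Z\times G$, the odometer and the final configuration are computable in $\NC^1$.
\end{theorem}

\begin{proof}
	We take $r=1$, and we use intervals of columns in place of intervals of sites.
	The proofs of Lemmas~\ref{lem:action} and~\ref{lem:max} are unchanged.
	The argument for Point~2 of Lemma~\ref{lem:regular} bounds $u$ on every column that contains a zero of $u$, and on the two adjacent columns.

	For Point~1, write $\Delta=S+S^{-1}-2-\Lambda$, where $\Lambda$ is the Laplacian matrix of $G$.
	Expand the columns of $u$ in an orthonormal eigenbasis of $\Lambda$.
	The coefficient $f(x)$ of an eigenvector with eigenvalue $\lambda$ is finitely supported, and $(S+S^{-1}-2-\lambda)f$ is bounded by a constant.
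	The eigenvalue $\lambda=0$ belongs only to the constant eigenvector, and for it we obtain a bound on $D^2f$.
	For $\lambda>0$ the function $z+z^{-1}-2-\lambda$ has no zeros on the unit circle, so $f$ itself is bounded, as in Lemma~\ref{lem:regular}.
	Hence, for a fixed $g_0\in V$, all the numbers $D^2u(x,g_0)$ and $u(x,g)-u(x,g_0)$ are bounded by a constant.

	We now let the code of $v$ at column $x$ be the tuple consisting of $D^2v(x,g_0)$ and of the differences $v(x,g)-v(x,g_0)$ for $g\ne g_0$.
	Then $v$ is recovered from its code in $\TC^0$, and the values of a patch are $O(L^2)$.
	The values of $\Delta v$ on column $x$ are determined by the code at columns $x-1,x,x+1$.
	In the proof of Theorem~\ref{thm:patches}, the bound $u\le\ell+C$ is immediate on columns containing a zero of $u$.
	For the other columns we take as $I$ a maximal interval of columns without zeros.
	The rest of that proof, and the proof of Theorem~\ref{thm:main}, apply with one letter and one layer per column.
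\end{proof}

\section{The Nearest-Neighbor Model}\label{sec:classical}

For the nearest-neighbor model no automaton is needed, because the odometer has a closed form.
We state it in the setting of Moore and Nilsson~\cite{MN}, where the sites are $1,\dots,n$, and the sites $0$ and $n+1$ are \emph{sinks} that never topple.
This covers the infinite line as well: by Lemma~\ref{lem:action} we can put sinks at $\pm(N+1)$, where no grain arrives.

\begin{theorem}\label{thm:classical}
	Let $\sigma\colon[1,n]\to\N$, and for $x\in[0,n+1]$ let $g(x)=\sum_{y=1}^{x-1}(x-y)(\sigma(y)-1)$.
	The odometer of $\sigma$ in the nearest-neighbor model with sinks is
	\begin{equation}\label{eq:formula}
		u(x)=\min_{s\in\Z}\ \max_{y\in[0,n+1]}\bigl(g(y)-g(x)+s(x-y)\bigr)\qquad\text{for $x\in[1,n]$.}
	\end{equation}
	The odometer and the final configuration are computable in $\TC^0$, even if the numbers $\sigma(x)$ are arbitrary and given in binary.
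\end{theorem}

Formula~\eqref{eq:formula} is an integer counterpart of the description of the divisible sandpile by a least superharmonic majorant~\cite{LP}.

\begin{proof}
	We have $\Delta g=\sigma-1$ on $[1,n]$.
	Thus a function $v\colon[0,n+1]\to\N$ satisfies $\sigma+\Delta v\le1$ on $[1,n]$ if and only if $v+g$ is concave.
	As in Lemma~\ref{lem:action}, every such $v$ bounds the toppling counts of all legal sequences.

	For $s\in\Z$ and $x\in[0,n+1]$, let $v_s(x)$ be the maximum in~\eqref{eq:formula}.
	Taking $y=x$ shows that $v_s\ge0$, and the function $v_s+g$ is affine.
	Hence all legal sequences are finite, and $u\le v_s$.

	Conversely, the function $f=u+g$ is concave, and $f\ge g$.
	For $x\in[1,n]$, take the integer $s=f(x+1)-f(x)$.
	By concavity, $g(y)\le f(y)\le f(x)+s(y-x)$ for all $y$.
	This says that $v_s(x)\le u(x)$, and so~\eqref{eq:formula} holds.

	Fix now $x\in[1,n]$, and consider $v_s(x)$ as a function of a real variable $s$.
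	It is convex and piecewise linear, and it tends to $+\infty$ in both directions, because $0<x<n+1$.
	Its minimum is thus attained at a breakpoint, which has the form $(g(y)-g(y'))/(y-y')$ for some $y\ne y'$.
	By convexity, the minimum over the integers is attained at the floor or at the ceiling of this number.
	So it suffices to evaluate~\eqref{eq:formula} over $O(n^2)$ candidates for $s$, which can be done in $\TC^0$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We finish by showing that neither Theorem~\ref{thm:main} nor Theorem~\ref{thm:classical} can be improved.
The first lower bound extends Miltersen's~\cite{Miltersen} to all models.

\begin{theorem}\label{thm:tc-hard}
	For every one-dimensional sandpile model, the majority function reduces to the prediction problem by an $\AC^0$ many-one reduction.
	In particular, for the nearest-neighbor model the prediction problem is $\TC^0$-complete under $\AC^0$ Turing reductions.
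\end{theorem}

\begin{proof}
	Given bits $b_1,\dots,b_m$, let $t=m+\lfloor m/2\rfloor$.
	Put $d_i=-b_i$ for $1\le i\le m$, put $d_i=1$ for $m<i\le t$, and put $d_{2t+1-i}=-d_i$ for $1\le i\le t$.
	Define
	\[
		f(y)=\sum_{i\,:\,3ri\le y}d_i\,,\qquad x=3rt\,,\qquad n=6rt+r\,,\qquad\sigma=(\theta-1)\one_{[1,n]}+\Delta f\,.
	\]
	The staircase $f$ starts at $0$, descends, climbs to $f(x)=\lfloor m/2\rfloor-\sum_ib_i$, and then retraces its steps.
	Hence $\max f=\max(0,f(x))$, and both $f$ and $\Delta f$ vanish outside $[1,n]$.

	Every interval $[y-r,y+r]$ contains at most one step of $f$.
	Thus the differences $f(y-j)-f(y)$ for $j\in\Nb$ have absolute value at most $1$, and they vanish either for all positive $j$ or for all negative $j$.
	It follows that $|\Delta f|\le\theta-1$, so $\sigma$ is an input.
	Each of its values depends on at most one of the bits, and the reduction is in $\AC^0$.
	We show that $x$ topples if and only if $f(x)<0$, that is, if and only if more than half of the bits are ones.

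	If $f(x)\ge0$, then $v=f(x)-f$ is nonnegative, and $\sigma+\Delta v=(\theta-1)\one_{[1,n]}$.
	So $v$ is stabilizing, and $u(x)\le v(x)=0$.

	For the converse, consider $w=u+f$.
	We have $\Delta w\le0$ on $[1,n]$, and $w\ge0$ elsewhere.
	Suppose that the minimum of $w$ is negative, and let $y\in[1,n]$ be the leftmost site where it is attained.
	Because $\Nb$ has a positive element, $\Delta w(y)>0$, a contradiction.
	Hence $u(x)\ge-f(x)$, and $x$ topples whenever $f(x)<0$.
\end{proof}

For the second lower bound we use the wires of Moore and Nilsson~\cite{MN}, placed in a thin three-dimensional tube.

\begin{theorem}\label{thm:nc-hard}
	For the model $\mu=\one_{\{\pm1,\pm12,\pm48\}}$, both the avalanche problem and the prediction problem are $\NC^1$-complete under $\AC^0$ many-one reductions.
\end{theorem}

\begin{proof}
	By Theorem~\ref{thm:main}, only hardness of the avalanche problem has to be shown.
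	Here $\theta=6$.
	Every site can be written uniquely as $1+i+12j+48t$ with $i\in[0,11]$, $j\in[0,3]$, and $t\in\Z$.
	We denote it by $(i,j,t)$, and we say that it lies in \emph{row} $j$ of \emph{plane} $t$.
	Two sites with $i\le10$ and $j\le2$ are neighbors in the model exactly when their triples are adjacent in the grid $\Z^3$.
	For $p\in[0,5]$, we call $(2p,0,t)$ \emph{slot} $p$ of plane $t$.

	Given permutations $\pi_1,\dots,\pi_m$ of $\{0,\dots,4\}$, we construct a set $W$ of sites in planes $0,\dots,24m$.
	In every even plane, $W$ occupies five slots and nothing else.
	In plane $0$ these are the slots $0,\dots,4$.
	An odd plane $t$ is either \emph{idle}, in which case the planes $t$ and $t+1$ are copies of plane $t-1$, or it performs a \emph{move} from an occupied slot $p$ to the free slot $q$.
	In the latter case, plane $t$ contains the four other occupied slots and the path
	\[
		(2p,0,t),\ (2p,1,t),\ (2p,2,t),\ \dots,\ (2q,2,t),\ (2q,1,t),\ (2q,0,t)\,,
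	\]
	whose middle part runs along row $2$.
	In plane $t+1$, slot $q$ is then occupied instead of slot $p$.

	The three moves $p\to5$, $q\to p$, $5\to q$ realize the transposition of $p$ and $q$.
	Every permutation of five elements is a product of at most four transpositions.
	Padding with idle planes, we can thus realize each of $\pi_1,\dots,\pi_m$ by a fixed pattern of $24$ planes.
	The set $W$ induces five disjoint paths, with no edges between them.
	The path $R$ that starts at site $1=(0,0,0)$ contains $x=(0,0,24m)$ if and only if $\pi_m\circ\dots\circ\pi_1$ fixes $0$.

	Every site $y=(i,j,t)$ has a neighbor outside $W$.
	Indeed, if $j$ is even, then one of the sites $y\pm12$ lies in row $3$.
	If $j$ and $i$ are odd, then one of the sites $y\pm12$ lies in row $0$ and is not a slot.
	If $j$ is odd and $i$ is even, then $y+1$ lies in row $1$ or $3$ and has an odd first coordinate.

	Put five grains on every site of $W$, and one more grain on site $1$.
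	By induction along $R$, every site of $R$ topples.
	On the other hand, $\one_R$ is stabilizing.
	Indeed, after all sites of $R$ topple once, each of them holds at most two grains, the sites of $W\setminus R$ have received nothing, and every site outside $W$ has received at most five grains.
	Thus $u=\one_R$, and $x$ topples if and only if the product of the permutations fixes $0$.
\end{proof}

\begin{remark}
	Formenti and Perrot also ask whether in some model general prediction is strictly harder than prediction after adding one grain to a stable configuration~\cite[Section~2.2]{FP}.
	The nearest-neighbor model is such a model.
	After a grain is added at $y$, a site $x$ topples exactly when all sites from $x$ to $y$ held one grain each~\cite{MN}.
	This condition is in $\AC^0$, whereas general prediction is not, by Theorem~\ref{thm:tc-hard}.

	Our results place every one-dimensional model between $\TC^0$ and $\NC^1$, and show that both ends are attained.
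	We leave open the classification of individual neighborhoods within this range.
\end{remark}

\end{document}
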